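\documentclass[letterpaper,nofootinbib,preprint,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\bf Hawking radiation from the quantum Lema\^{\i}tre--Tolman--Bondi
model without the near-horizon approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking radiation has been extracted from exact quantum states of the
Lema\^{\i}tre--Tolman--Bondi (LTB) model by expanding a Bogoliubov coefficient
about the horizon. We show that this expansion diverges at every frequency, and
we evaluate the coefficient without it. For every non-negative value of the
energy function the result is a Planck spectrum at exactly the Hawking
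temperature, multiplied by a strictly positive greybody factor. We give a
convergent representation of this factor and elementary upper and lower bounds
which agree up to a constant at all frequencies and energies. It falls off with
the power $-5/3$ of the frequency and is given by Coulomb wave functions in the
marginal case. We also show where the coefficient ceases to yield the Hawking
temperature: for bound shells, below a sharp energy threshold if the
cosmological constant is positive, and in six or more dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Any quantization of a gravitating system which can form a black hole must
account for the thermal radiation found by Hawking \cite{Hawking}. This
requirement can be tested in detail only in models whose quantum states are
known. A prominent example is the Lema\^{\i}tre--Tolman--Bondi (LTB) model of
spherical dust collapse. Its canonical formulation was given in \cite{VWS01},
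following Kucha\v r \cite{kuchar}, and exact solutions of its
lattice-regularized constraints were found in \cite{KMV}.

Building on the WKB treatment of \cite{VKSW03}, Kiefer, M\"uller-Hill, Singh and
Vaz \cite{KMSV} defined a Bogoliubov coefficient as the overlap of two of these
solutions. Keeping the first terms of an expansion about the horizon, they
obtained a Planck spectrum whose temperature does not depend on the energy
function $E$ of the dust. The remaining terms were collected in a formal series
and interpreted as greybody factors. The method has since been applied to $2+1$
dimensions \cite{VGKS}, to anti-de Sitter space in any dimension \cite{VTS}, to a
positive cosmological constant \cite{FGK}, and to Planck-scale corrections
\cite{BKM}. In each case the temperature is read off from the near-horizon
approximation, and the exact evaluation of the overlap is raised as an open
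question in \cite{FGK}. A different route, which matches the states across the
horizon, needs no such expansion \cite{VW10,VL}. It gives a Boltzmann factor from
the residue at the horizon, but not the overlap or its greybody factor.

Here we carry out the exact evaluation. It is needed even to establish the
temperature: the Planck spectrum is exponentially small at high frequency, the
neglected part of the integrand is not, and the series of \cite{KMSV} turns out
to diverge. Let $M$ be the black-hole mass, $\Delta\epsilon$ the energy of a
shell, and $\nu=4GM\Delta\epsilon/\hbar$. Our main result is that for all $\nu>0$
and $E\geq0$
\be\lb{main}
|\beta|^2=(1+2E)\,\frac{2\pi\nu}{e^{2\pi\nu}-1}\;\cG(\nu,E)\ ,\qquad
\cG\asymp\frac{a^4(1+\nu)^2}{(w+\nu)^2\,(1+a^4\nu)^{5/3}}\ ,
\ee
where $a=1/\sqrt{1+2E}$ and $w=\sqrt{1-a^2}$. The sign $\asymp$ means that the
ratio of the two sides lies between two positive constants which depend on
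neither $\nu$ nor $E$. We also obtain $\cG$ itself as a convergent integral. The
same method shows that the Hawking temperature is {\em not} a general property of
the overlap, and determines what replaces it.

The idea that an exponentially small amplitude is governed by the nearest complex
singularity is familiar from reflection above a barrier \cite{LL}. For waves
scattered by a black hole it links the high-energy reflection coefficient to the
curvature singularity \cite{IL,Kerr}. In the present problem the curvature
singularity competes with the turning points of the dust, and much of our work
consists in deciding this competition.

The plan of the paper is the following. Sec.~II collects what we need about the
model. In Sec.~III we derive \eqref{main}. Sec.~IV treats bound shells, a
cosmological constant, and higher dimensions. Sec.~V contains a summary and some
open questions.

\section{The classical and quantum LTB model}

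\subsection{The classical model}

A dust shell of curvature radius $R$ and proper time $\tau$ obeys ($c=1$)
\be
(\partial_\tau R)^2=1+2E-\cF\ ,\qquad \cF=1-\frac FR-\frac{\Lambda R^2}{3}\ ,
\ee
where $E>-1/2$. We put $\Lambda=0$ until Sec.~IV. As in \cite{KMSV}, the dust is
a small perturbation of a black hole, so that $F=2GM$. For an expanding cloud the
Killing time is then
\be
T=a\tau+\int^R dR\,\frac{v}{\cF}\ ,\qquad v\equiv\sqrt{1-a^2\cF}\ .
\ee
Here $v$ is the speed of the shell measured by a static observer. It equals one
at the horizon and, for $E\geq0$, decreases to $w$ at infinity.

\subsection{Quantum states and Bogoliubov coefficient}

On a lattice of spacing $\sigma$ the exact states of \cite{KMV} are products over
shells. A shell of energy $\Delta\epsilon=\sigma\omega/G$ has the states
\be
\Psi^+_\omega=\exp\left(-\frac{i\sigma\omega}{G\hbar}T\right),\qquad
\Psi^-_\omega=\exp\left(\frac{i\sigma\omega}{G\hbar}
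\left[T-2\int^R dR\,\frac v\cF\right]\right),
\ee
of positive and negative frequency. We have set the parameter $b$ of \cite{KMSV}
to zero. It would only multiply $|\beta|^2$ by
$e^{-4b\sigma F(\omega+\omega')/G\hbar}$. The Bogoliubov coefficient is defined by
\be\lb{beta}
\beta_{\omega\omega'}=\frac{2\sigma\omega}{G\hbar}\int_F^\infty
\frac{dR}{a\cF}\;\Psi^{-*}_\omega\Psi^+_{\omega'}\ .
\ee
With $x=R/F$ and $\nu=2\sigma\omega F/G\hbar$ this gives
\be\lb{J}
|\beta|^2=(1+2E)\,|J|^2\ ,\qquad
J=-i\nu\int\frac{dx}{\cF}\,e^{i\nu z(x)}\ ,\qquad z=\int^x dx\,\frac v\cF\ .
\ee
The function $z$ is taken real just outside the horizon. The remaining real
constant of integration changes only the phase of $J$. As in \cite{KMSV,BKM}, the
integral is defined by inserting $s^pe^{-ps}$, where $s=\sqrt x-1$, and letting
$p\downarrow0$.

The near-horizon result of \cite{KMSV} is
$|J|^2\approx2\pi\nu/(e^{2\pi\nu}-1)$. This is a Planck spectrum with
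$k_{\rm B}T_{\rm H}=\hbar/8\pi GM$. We define the greybody factor as the ratio of
the exact to the approximate result,
\be\lb{Gdef}
\cG=\frac{e^{2\pi\nu}-1}{2\pi\nu}\,|J|^2\ .
\ee
Since the states are not normalized, $\cG$ need not be smaller than one.

\section{The exact spectrum for non-negative energy function}

\subsection{Preliminaries}

We first show that $\cG$ cannot be obtained by summing the corrections to the
near-horizon result. With $\beta_1=\frac52-a^2$, the integral in \eqref{J} reads
\be
\int_0^\infty ds\,s^{-1+i\nu}e^{i\nu\beta_1s}g(s)\ ,\qquad
g(s)=\frac{2(1+s)^3}{2+s}\,e^{i\nu(z-\ln s-\beta_1s)}=\sum_{N=0}^\infty g_Ns^N\ .
\ee
The double series in Sec.~III.C of \cite{KMSV} arises from integrating term by
term. Its $N+1$ terms of total order $N$ add up to
$g_N\Gamma(N+i\nu)(-i\nu\beta_1)^{-N-i\nu}$. If its terms were bounded, $g_N$
would decrease factorially and $g$ would be entire. Then $g'/g$ would be
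meromorphic, with non-negative integer residues. But
\be
\frac{dz}{ds}=\frac{2(1+s)^2\sqrt{a^2+w^2(1+s)^2}}{s(s+2)}\ ,
\ee
so $g'/g$ has branch points if $w>0$, and has the residue $-1-i\nu$ at $s=-2$ if
$w=0$. The series therefore diverges for every $\nu>0$ and $E\geq0$, in whatever
order it is summed.

Instead of expanding, we use $z$ as the variable of integration. It runs over the
whole real line. In terms of the inverse speed $u=1/v$ we have
\be\lb{Fourier}
J=-i\nu\int_{-\infty}^\infty dz\,u(z)\,e^{i\nu z}=\int du\,e^{i\nu z}\ .
\ee
Three integrations by parts make the first integral absolutely convergent,
uniformly in $p$. They also show that the regulator may be replaced by
$e^{-p|z|}$. The second integral runs from $1$ to $1/w$ and needs no regulator if
$w>0$.

From $u^2=x/(a^2+w^2x)$ one finds
\be\lb{dz}
dz=\frac{Q(x)}{x-1}\,dx=\frac{2a^4u^2\,du}{(u^2-1)(1-w^2u^2)^2}\ ,\qquad
Q(x)=\sqrt x\,\sqrt{a^2+w^2x}\ .
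\ee
We fix the constant of integration by
\be\lb{zu}
z=\ln\frac{u-1}{u+1}+\frac{1+w^2}{2w}\ln\frac{1+wu}{1-wu}+\frac{a^2u}{1-w^2u^2}\ .
\ee
For $w=0$ the last two terms reduce to $2u$.

\subsection{Exact expression for the Bogoliubov coefficient}

We continue \eqref{dz} to the upper half $x$-plane $\HH$, using principal square
roots. There $u$ lies in the first quadrant, and $z(x)$ is a Schwarz--Christoffel
integral. Its boundary values are as follows. The exterior $x>1$ goes to the real
axis. The interior $0<x<1$ goes to the horizontal ray which extends to the left
from $z(0)=i\pi$. The interval between $0$ and the turning point $x_1=-a^2/w^2$
corresponds to imaginary $u$, and goes to the vertical segment from $i\pi$ to
$i\pi+it_1$. Letting $u\to i\infty$ in \eqref{zu} gives
\be\lb{t1}
t_1=\frac{\pi(1-w)^2}{2w}\asymp\frac{a^4}{w}\ .
\ee
Finally, $x<x_1$ goes to the horizontal ray which extends to the left from
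$i\pi+it_1$. For $w=0$ we have $t_1=\infty$, and this last ray is absent. The
boundary is traced once, so by the argument principle $z$ maps $\HH$ conformally
onto
\be
\{\im z>0\}\setminus\{\re z\leq0,\ \pi\leq\im z\leq\pi+t_1\}\ .
\ee
Thus, for every $E\geq0$, the image of the curvature singularity is closer to the
real axis than that of the turning point.

The function $u(z)$ is in particular holomorphic in the first quadrant. It grows
there at most linearly, and it has an integrable singularity of order $-1/3$ at
$i\pi+it_1$. We denote its boundary value at $z=i\pi+it$ by $u_+(t)$. Clearly
$\im u_+\geq0$.

On the half-strip $\re z<0$, $0<\im z<\pi$, the function $u$ is bounded, and it is
real on both horizontal sides. By Schwarz reflection it extends to a
$2\pi i$-periodic function on the left half-plane. This extension is holomorphic
in $e^z$ and equals one at $e^z=0$. Its boundary value at $z=i\pi+it$ will be
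called $u_-(t)$. It follows that $u_-$ has period $2\pi$ and mean value one, that
$u_-(-t)=u_-(t)^*$, and that $\im u_-<0$ for $0<t<\pi$.

We now split the first integral in \eqref{Fourier} at $z=0$ and rotate both halves
onto the positive imaginary axis. The factor $e^{-p|\re z|}$ suppresses the arcs
at infinity, and afterwards we may put $p=0$. The two contributions cancel between
$0$ and $i\pi$. What remains is
\be\lb{exact}
J=e^{-\pi\nu}\,\langle u_+-u_-\rangle\ ,\qquad
\langle h\rangle\equiv\nu\int_0^\infty dt\,h(t)\,e^{-\nu t}\ .
\ee
This is exact and absolutely convergent. The functions $u_\pm$ are two roots of the
elementary equation \eqref{zu} and do not depend on $\nu$. The square root of the
Boltzmann factor has appeared without any approximation.

The two terms in \eqref{exact} cannot cancel. Indeed, the symmetries of $u_-$ give
\begin{displaymath}
-\langle\im u_-\rangle=\frac{\nu}{1-e^{-2\pi\nu}}\int_0^\pi dt\,|\im u_-|
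\left(e^{-\nu t}-e^{-\nu(2\pi-t)}\right)>0\ ,
\end{displaymath}
and therefore
\be\lb{lower}
e^{\pi\nu}|J|\geq\langle\im u_+\rangle>0\ .
\ee
The greybody factor has no zeros.

\subsection{Limiting cases}

For $\nu\to0$ and $E>0$, the second integral in \eqref{Fourier} gives
\be\lb{low}
\cG(0,E)=\left(\frac1w-1\right)^2\ .
\ee

For $\nu\to\infty$ at fixed $E$ we apply Watson's lemma \cite{Olver} to
\eqref{exact}. By \eqref{dz}, $z-i\pi\simeq-\frac23a^4u^3$ near $u=0$, where
$\simeq$ means that the ratio tends to one. Hence
$u_+-u_-\simeq(i-e^{-i\pi/6})(3t/2a^4)^{1/3}$ for small $t$, and
\be\lb{high}
|J|\simeq\sqrt3\,\Gamma(\tfrac43)\left(\frac{3}{2a^4\nu}\right)^{1/3}e^{-\pi\nu}\ ,
\qquad
\cG\simeq\frac{\Gamma(\frac13)^2}{4\pi}\left(\frac23\right)^{1/3}
\frac{(1+2E)^{4/3}}{\nu^{5/3}}\ .
\ee
Each term of the divergent series tends to a constant at high frequency
\cite{KMSV}, whereas the true greybody factor tends to zero.

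In the marginal case we substitute $u=1+2y$ in \eqref{Fourier} and obtain
\be
J=2e^{2i\nu}\int_0^\infty dy\,y^{i\nu}(1+y)^{-i\nu}e^{4i\nu y}
=2e^{2i\nu}\,\Gamma(1+i\nu)\,U(1+i\nu,2,-4i\nu)\ ,
\ee
with Kummer's function $U$. The Coulomb wave functions $F_0(\eta,\rho)$ and
$G_0(\eta,\rho)$ satisfy $|G_0+iF_0|=2\rho e^{\pi\eta/2}|U(1+i\eta,2,-2i\rho)|$
\cite{DLMF}. Using $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, we get the closed form
\be\lb{Coulomb}
\cG(\nu,0)=\frac{F_0(\nu,2\nu)^2+G_0(\nu,2\nu)^2}{4\nu^2}\ .
\ee

For $E\to\infty$ at fixed $\nu$ we have $z\to x+\ln(x-1)$, while
$du=a^2dx/(2x^2v^3)$ and $1/w-1\simeq a^2/2$. Dominated convergence and an
integration by parts, with $dx/x^2=d\cF$, give
\be
\frac{J}{1/w-1}\to\int_1^\infty\frac{dx}{x^2}\,(x-1)^{i\nu}e^{i\nu x}
=-i\nu\int_1^\infty dx\,(x-1)^{i\nu}e^{i\nu x}
=e^{i\nu}(-i\nu)^{-i\nu}\,\Gamma(1+i\nu)\ .
\ee
The absolute square of the last expression is $2\pi\nu/(e^{2\pi\nu}-1)$. Thus
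$\cG(\nu,E)/\cG(0,E)\to1$: the spectrum becomes {\em exactly} Planckian as the
dust approaches the speed of light.

\subsection{The greybody factor at all frequencies and energies}

To prove \eqref{main} we need three estimates of $u_\pm$. In this subsection all
constants implied by $\lesssim$, $\asymp$ and $O$ are absolute. We shall use that
$|\int h|\asymp\int|h|$ if the values of $h$ lie in a sector of opening at most
$\pi/2$.

(i) Let $x$ correspond to $z=i\pi-it$ with $0<t<\pi$. Since $\im Q>0$, Eq.~\eqref{dz}
gives $d\ln|x-1|/dt=-\im Q/|Q|^2<0$. Hence $|x-1|\leq1$, and in particular
$\re x\geq0$. Putting $X=a^2+w^2|x|$, we have $X\asymp|a^2+w^2x|$ and
$X\geq\max(a^2,|x|/2)$.

If $|x|\leq1/2$, the phase of $Q/(x-1)$ varies by at most $\pi/4+\pi/6$ on the
straight segment from $0$ to $x$. Integrating along it gives
$t\asymp|x|^{3/2}X^{1/2}$. If $|x|>1/2$, the curve $x(t)$ has already crossed
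$|x|=1/2$, and both sides of this relation are of order one. In either case
$|u|^3\asymp t/X^2$ and $t\lesssim X^2$. Moreover,
$|u-1|\leq|u^2-1|\lesssim a^2/X$. By the symmetries of $u_-$,
\be\lb{A}
|u_-(t)|\lesssim(t/a^4)^{1/3}\quad(t>0)\ ,\qquad
|u_-(t)-1|\lesssim a^2|t|^{-1/2}\quad(0<|t|\leq\pi)\ .
\ee

(ii) For $0<t<t_1$ we have $u_+=i\varrho$ with $\varrho>0$, and
\begin{displaymath}
t=\int_0^\varrho\frac{2a^4r^2\,dr}{(1+r^2)(1+w^2r^2)^2}\ .
\end{displaymath}
For $w\varrho\leq1$ this gives $t\asymp a^4\min(\varrho^3,\varrho)$. For
$w\varrho\geq1$ it gives $t_1-t\asymp t_1(w\varrho)^{-3}$. At $w\varrho=1$ both $t$
and $t_1-t$ are of order $t_1$, so the two ranges combine into
\be\lb{B}
|u_+|=\im u_+\asymp\left[(t/a^4)^{1/3}+t/a^4\right](1-t/t_1)^{-1/3}\ .
\ee

(iii) For $t=(1+r)t_1$ with $r>0$ we write $x=x_1(1+y)$, where $\arg y=-\theta$ and
$0<\theta<\pi$. Then $wu_+=\sqrt{1+1/y}$, and \eqref{dz} becomes
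\begin{displaymath}
\int_0^y dy\,\frac{\sqrt y\,\sqrt{1+y}}{1+a^2y}=-i\,\frac{wt_1}{a^4}\,r\ .
\end{displaymath}
On the straight segment from $0$ to $y$ one has
$-\theta\leq\arg(1+y)\leq\arg(1+a^2y)\leq0$. The integrand thus has its argument in
$[-\theta,0]$, and the integral has its argument in $[-2\theta,-\theta]$. This forces
$\pi/4\leq\theta\leq\pi/2$, and then
\begin{displaymath}
r\asymp\frac{|y|^{3/2}(1+|y|)^{1/2}}{1+a^2|y|}\ .
\end{displaymath}
The number $wu_+-1=y^{-1}/(1+\sqrt{1+1/y})$ has its argument in $[\pi/8,\pi/2]$, and
its modulus is of order $|y|^{-1/2}(1+|y|)^{-1/2}$. Eliminating $|y|$ in the ranges
$|y|\leq1$, $1\leq|y|\leq a^{-2}$ and $|y|\geq a^{-2}$, we find
\be\lb{C}
|u_+-1/w|\asymp\im u_+\asymp\frac1w\,\min\left\{r^{-1/3},\,r^{-1/2},\,(a^2r)^{-1}\right\}.
\ee

We insert these estimates into \eqref{exact} and \eqref{lower}. Suppose first that
$\nu t_1\geq1$, which includes $w=0$. We claim that
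\be\lb{case1}
e^{\pi\nu}|J|\asymp(a^4\nu)^{-1/3}+(a^4\nu)^{-1}\ .
\ee
The lower bound follows from \eqref{lower} and \eqref{B} by keeping only
$t\leq1/(2\nu)$. By \eqref{A} and \eqref{B}, the right-hand side also bounds
$\langle|u_-|\rangle$ and the part of $\langle|u_+|\rangle$ with $t\leq t_1/2$. For
$t>t_1/2$ we have $|u_+|\lesssim w^{-1}(1+|1-t/t_1|^{-1/3})$. This range contributes
at most a constant times
$w^{-1}\nu t_1e^{-\nu t_1/2}\lesssim(w\nu t_1)^{-1}\asymp(a^4\nu)^{-1}$, which proves
\eqref{case1}.

Suppose next that $\nu t_1\leq1$. We write
\begin{displaymath}
e^{\pi\nu}J=(1/w-1)+\langle u_+-1/w\rangle-\langle u_--1\rangle\ .
\end{displaymath}
The first term is of order $a^2/w$. By \eqref{B} and \eqref{C},
$|u_+-1/w|\lesssim w^{-1}|1-t/t_1|^{-1/2}$ for all $t>0$, so the second term is
$O(w^{-1}\sqrt{\nu t_1})$. The primitive $\int_0^t(u_--1)$ is periodic, and by
\eqref{A} it is $O(a^2\sqrt t)$. An integration by parts then shows that the third
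term is $O(a^2\sqrt\nu)$. In view of \eqref{t1},
\be\lb{small}
e^{\pi\nu}J=(1/w-1)\left[1+O\big(\sqrt{\nu/w}\,\big)\right].
\ee
Choose an absolute constant $c_0>0$ such that the error in the bracket is at most
$1/2$ for $\nu\leq c_0w$. For $\nu\geq c_0w$ we obtain a lower bound by keeping only
$2\leq\nu t\leq3$ in \eqref{lower}. There $r\asymp1/(\nu t_1)$ and
$1\leq r\lesssim a^{-4}$, so \eqref{C} gives
$\im u_+\asymp(a^2/w)\sqrt{\nu/w}$. Together with \eqref{small} this proves
\be\lb{case2}
e^{\pi\nu}|J|\asymp\frac{a^2}{w}\left(1+\frac\nu w\right)^{1/2}.
\ee

Finally, $a\asymp1$ if $w\leq1/2$, while $w\asymp1$ if $w\geq1/2$. In both cases
\eqref{case1} for $a^4\nu\gtrsim w$ and \eqref{case2} for $a^4\nu\lesssim w$ agree
with the single formula
\be
e^{\pi\nu}|J|\asymp\frac{a^2(1+\nu)^{3/2}}{(w+\nu)(1+a^4\nu)^{5/6}}\ .
\ee
Since $2\pi\nu/(e^{2\pi\nu}-1)\asymp(1+\nu)e^{-2\pi\nu}$, we have arrived at
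\eqref{main}.

We can now say how good the near-horizon spectrum is. For $E\gtrsim1$ the greybody
factor stays within a constant factor of its value \eqref{low} up to
$\nu\sim(1+2E)^2$. For small $E$ it does so only up to $\nu\sim\sqrt{2E}$. It then
falls as $\nu^{-2}$, and beyond $\nu\sim1$ as $\nu^{-5/3}$.

\section{Range of validity of the Hawking temperature}

We now consider \eqref{J} for the other LTB models. With a cosmological constant,
$\cF=1-1/x-\ell x^2$, where $\ell=\Lambda F^2/3$. For $\Lambda>0$ the integral
extends between the two horizons \cite{FGK}. We assign a temperature to the exact
spectrum through its rate of decay,
\be\lb{Teff}
\delta=-\lim_{\nu\to\infty}\frac{\ln|J|}{\nu}\ ,\qquad
k_{\rm B}T_{\rm eff}=\frac{\hbar}{4F\delta}\ .
\ee
The Hawking temperature corresponds to $\delta=\delta_h\equiv\pi/\cF'(x_h)$, where
$x_h$ is the black-hole horizon and $\cF'=d\cF/dx$.

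\subsection{Bound shells}

Suppose that $v^2$ changes sign outside the horizon, and let $x_t$ be its first zero,
which is simple. This happens for $\Lambda=0$ if $E<0$, for $\Lambda<0$ at every $E$,
and for $\Lambda>0$ if $E$ lies below the value $E_c$ in \eqref{Ec}. In the forbidden
region we take the decaying branch $v=i|v|$.

We isolate $x_t$ by a smooth cutoff. In the rest of the allowed region $x<x_t$ the
integrand is $e^{i\nu z}$ times a function of $z$ with integrable derivatives of all
orders, so its contribution decays faster than any power of $\nu$. The remaining part
of $x>x_t$ is exponentially suppressed. Near $x_t$ we have $1/\cF\simeq a^2$, and
$z-z(x_t)$ behaves as $-C(x_t-x)^{3/2}$ on the left and as $iC(x-x_t)^{3/2}$ on the
right, with $C=\frac23a^3\sqrt{\cF'(x_t)}$. The methods of stationary phase and of
Laplace \cite{Olver} give the value
$a^2(1+e^{-i\pi/3})\Gamma(\frac53)(C\nu)^{-2/3}$ for the integral, to leading order
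and up to a phase. Hence
\be\lb{bound}
|J|\simeq\sqrt3\,\Gamma(\tfrac23)\left(\frac{2\nu}{3\cF'(x_t)}\right)^{1/3}.
\ee
Ending the integral at $x_t$ would only remove the factor $\sqrt3$. For bound shells,
then, $\delta=0$ and the overlap is not thermal. The argument does not use the
particular form of $\cF$. It applies equally to the anti-de Sitter models of
\cite{VGKS,VTS}, in which every shell is bound.

\subsection{The contribution of a branch point}

In the remaining cases $z$ covers the real line, and $J=\int dz\,u'(z)e^{i\nu z}$.
Suppose that $u$ is holomorphic on the closed strip $0\leq\im z\leq h$, except at
finitely many points $z_j$ on the upper edge. Suppose that at each of them it has a
convergent expansion in fractional powers which begins with $c_j(z-z_j)^{\alpha_j}$,
where $0<|\alpha_j|<1$. Suppose finally that for large $|\re z|$ it is holomorphic in
a wider strip, with $u'=O(|z|^{-2})$.

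We can then shift the contour slightly above the edge, leaving a loop around a
vertical cut at each $z_j$. The shifted line is exponentially smaller than
$e^{-h\nu}$. On each loop we integrate by parts and apply Watson's lemma to the
discontinuity of $u$. To leading order the loop has the modulus
\be\lb{Darboux}
2\,|c_j\sin\pi\alpha_j|\;\Gamma(1+\alpha_j)\,\nu^{-\alpha_j}e^{-h\nu}\ .
\ee
Two types of points will occur. At the four-dimensional curvature singularity,
$z-z_j\simeq-\frac23a^4u^3$, so $\alpha_j=1/3$. At a simple turning point $x_t$,
$z-z_j\simeq-2v^3/(3\cF'(x_t))$, so $\alpha_j=-1/3$.

\subsection{Positive cosmological constant}

For $0<\ell<4/27$ the function $\cF$ has three zeros $x_n<0<x_h<x_c$. The cosmological
temperature corresponds to $\delta_c=\pi/|\cF'(x_c)|$. Since the residues of $1/\cF$
add up to zero, $\delta_c-\delta_h=\pi/\cF'(x_n)>0$. Between the horizons $\cF$ has its
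maximum at $x_o=(2\ell)^{-1/3}$. The shell passes over this maximum if
\be\lb{Ec}
E>E_c\equiv-\tfrac12\,(9G^2M^2\Lambda)^{1/3}\ .
\ee
(At $E=E_c$ one has $z-z(x_o)\propto(x-x_o)|x-x_o|$ near $x_o$, and the argument of
Sec.~IV.A gives $|J|\propto\nu^{1/2}$.) We assume \eqref{Ec}. Then $v^2$ has one real
zero $x_1\in(x_n,0)$ and two complex conjugate zeros, of which we call the one in $\HH$
$x_t$.

To locate $x_t$, consider the curve $x=p+iq$ defined by $p(p^2+q^2)=x_o^3$, $q\geq0$.
It starts at $x_o$, and $p$ decreases as $q$ grows. On it $1/x=2\ell p(p-iq)$, so that
\be
\cF=\phi(q)\equiv1+\ell\,(q^2-3p^2)
\ee
is real and increases from $\cF(x_o)$ to infinity. The curve therefore reaches $x_t$
at the value $q_t$ where $\phi=1+2E$. Along the way $\im z$ rises monotonically from
zero to
\be\lb{deltat}
\delta_t(E)=\int_0^{q_t}\frac{dq}{\phi(q)}\sqrt{1-\frac{\phi(q)}{1+2E}}\ .
\ee
Every other path in $\HH$ from $(x_h,x_c)$ to $x_t$ gives the same value $z_t$ of $z$.
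The reason is that the double cover of $\HH$ branched at $x_t$ is simply connected and
has only one point above $x_t$.

We must now find out which singularity of $u(z)$ is nearest to the real axis. The
following argument adapts the construction of strip domains of a quadratic
differential \cite{Strebel}. The rational function $(v/\cF)^2$ has double poles at
$x_n,x_h,x_c$, behaves as $a^2/(\ell x^2)$ at infinity, and has simple zeros at
$0,x_1,x_t,x_t^*$. The metric $|v/\cF|\,|dx|$ is therefore complete on the plane with
the three poles removed.

Let $x(z)$ be the inverse of $z$ on $(x_h,x_c)$. Near $x_h$ and $x_c$, the functions
$e^{\pi z/\delta_h}$ and $e^{-\pi z/\delta_c}$ are local coordinates. For large
$|\re z|$, therefore, $x(z)$ is holomorphic, $u'$ decays exponentially, and $x(z)$
lies in $\HH$ if $0<\im z<\delta_h$. Let $h>0$ be the largest number not exceeding
$\delta_h$ for which $x(z)$ continues to $0<\im z<h$ with values in
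$\HH\setminus\{x_t\}$.

Being a local isometry into a complete space, $x(z)$ extends continuously to the upper
edge of this strip. The edge is mapped to a curve $\gamma$ from $x_h$ to $x_c$ in the
closed upper half-plane, along which $dz$ is real. Where $\gamma$ avoids the zeros of
$(v/\cF)^2$, the function $x(z)$ continues across the edge. Where $\gamma$ meets a
zero, $x(z)$ is a power series in $(z-z_j)^{2/3}$. In that case $\gamma$ follows two of
the three level curves of $\im z$ which leave the zero at angles of $2\pi/3$.

Where can $\gamma$ touch the real axis? On $(x_1,0)$ the differential $dz$ is
imaginary. Here $\gamma$ would cross into the lower half-plane, which is impossible.
On the five other real intervals between zeros, poles and infinity, $dz$ is real, and
each of them has infinite length. If $\gamma$ meets one of them, it contains it. If
$\gamma$ meets $0$ or $x_1$, it contains the adjacent one, because one of the three
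level curves there enters the lower half-plane. In either case an end of $\gamma$ runs
along the real axis. But $\gamma$ approaches $x_c$ from within $\HH$, since
$h<\delta_c$, and it approaches $x_h$ from within $\HH$ unless $h=\delta_h$. Thus
$\gamma$ touches the real axis only if $h=\delta_h$. It then begins with the interval
$(0,x_h)$, passes once through $0$, and remains in $\HH$ afterwards.

If $h<\delta_h$, the curve $\gamma$ must pass through $x_t$, for otherwise the strip
could be widened. It can do so only at $z=z_t$, so that $h=\delta_t$. Conversely, let
$\delta_t\leq h$. Then $z$ maps the arc $0<q<q_t$ into the strip, and analytic
continuation along this arc gives $x(z_t)=x_t$. This again forces $h=\delta_t$. We
conclude that $h=\min(\delta_h,\delta_t)$. The edge contains the curvature singularity
if $\delta_h\leq\delta_t$, the turning point if $\delta_t\leq\delta_h$, and no other
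singularity of $u$.

By \eqref{deltat}, $\delta_t$ is continuous and strictly increasing in $E$. It tends to
zero as $E\downarrow E_c$. As $E\to\infty$ it tends to $\im\int_{x_o}^{i\infty}dx/\cF$,
which equals $\delta_c$, as one sees by moving the path onto the real axis above the
pole $x_c$. There is thus exactly one $E_*>E_c$ with
\be\lb{Estar}
\delta_t(E_*)=\delta_h\ .
\ee
From \eqref{Darboux} we obtain the final result
\be\lb{SdS}
|J|\simeq\sqrt3\times
\begin{cases}
\Gamma(\frac43)\left(\dfrac{3}{2a^4\nu}\right)^{1/3}e^{-\delta_h\nu}\ , & E>E_*\ ,\\[3mm]
\Gamma(\frac23)\left(\dfrac{2\nu}{3|\cF'(x_t)|}\right)^{1/3}e^{-\delta_t\nu}\ ,
& E_c<E\leq E_*\ .
\end{cases}
\ee
The exact overlap has the Hawking temperature of the black hole {\em if and only if}
$E\geq E_*$. Below this threshold it has the higher temperature
$T_{\rm H}\delta_h/\delta_t$, which depends on $E$ and diverges as $E\downarrow E_c$.
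For small $\ell$, rescaling $q$ by $x_o$ in \eqref{deltat} shows that $\delta_t(0)$
grows as $\ell^{-1/6}$, while $\delta_h\to\pi$. Hence $E_c<E_*<0$, and the threshold
tends to the value zero found for $\Lambda=0$.

This answers the two questions raised in \cite{FGK}. It was expected there that the
exact overlap would combine the two horizon temperatures with interference terms. We
find that the cosmological temperature never governs the decay, and that for $E<E_*$
the decay is slower than either temperature allows. It was also suggested that a
non-zero overlap might survive in the Nariai limit, $\cF(x_o)\to0$. However,
\be
|J|\leq\int|du|=2\left[\big(1-a^2\cF(x_o)\big)^{-1/2}-1\right],
\ee
so at fixed $E$ the function $J$ vanishes in this limit, uniformly in $\nu$.

\subsection{Higher dimensions}

In $d=n+3$ dimensions the shell states keep their form \cite{VTS,VL}. We take
$\Lambda=0$, $E>0$ and $n\geq2$, and let the horizon radius replace $F$ in the
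definitions of $x$, $\nu$ and $T_{\rm eff}$. Then $\cF=1-x^{-n}$ and $\delta_h=\pi/n$.
The sector $0<\arg x<\pi/n$ corresponds to the upper half $\cF$-plane, on which $z$ is
again a Schwarz--Christoffel integral.

The exterior goes to the real axis. The interior goes to a horizontal ray which
extends to the left from a point $z_0$ with $\im z_0=\pi/n$. On $x=\rho e^{i\pi/n}$ we
have $v=-i|v|$ up to the turning point $\rho_1=(a/w)^{2/n}$. This part goes to the
segment from $z_0$ to $z_1=z_0-ie^{i\pi/n}m$, where
\be
m=\int_0^{\rho_1}d\rho\,\frac{\sqrt{a^2\rho^{-n}-w^2}}{1+\rho^{-n}}\ .
\ee
The part $\rho>\rho_1$ goes to the ray from $z_1$ in the direction $e^{i\pi/n}$. We have
$\im z_1=\pi/n-m\cos(\pi/n)$. This is obviously positive for $n=2$. It is positive for
$n\geq3$ as well, because
\begin{displaymath}
m<\int_0^\infty d\rho\,\frac{\rho^{n/2}}{1+\rho^n}=\frac{\pi}{n\cos(\pi/n)}\ .
\end{displaymath}
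The boundary thus does not intersect itself, the map is conformal, and $u(z)$ continues
across the sides of the polygon.

For $n\geq3$ the turning point $z_1$ is the only lowest vertex. For $n=2$ it is level
with $z_0$, where $\alpha_j=1/2$, and it dominates in \eqref{Darboux}. In both cases
$\delta=\im z_1$, that is,
\be\lb{dim}
T_{\rm eff}=\frac{T_{\rm H}}{1-(nm/\pi)\cos(\pi/n)}\ .
\ee
The Hawking temperature is recovered for $d=5$, as it is for $d=4$. For $d\geq6$ the
exact overlap is hotter at every $E>0$.

\subsection{Dependence on the measure}

The measure in \eqref{beta} comes from the DeWitt metric. It differs from the one
selected by the factor ordering \cite{FGK,VL}. The radial part of the lattice
Wheeler--DeWitt operator is $v\,\partial_R(\cF/v)\partial_R$, which is symmetric with
respect to $dR/|v|$. With this measure, $u$ is replaced by $\cF u^2=(u^2-1)/a^2$ in
\eqref{Fourier} and \eqref{exact}. The branch points stay where they are, and the
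exponents $\pm1/3$ become $\pm2/3$. For bound shells the factor $1+e^{-i\pi/3}$ becomes
$1+e^{-i\pi/6}$, and the result is again a power of $\nu$. All our values of $\delta$,
and hence all temperatures and thresholds, are the same for both measures.

\section{Summary and Outlook}

We have evaluated the Bogoliubov coefficient of the quantum LTB model without expanding
about the horizon. For the models considered in \cite{KMSV}, the Hawking temperature is
exact for every $E\geq0$. The divergent series of corrections is replaced by the
convergent expression \eqref{exact}. From it we obtained the two-sided bound
\eqref{main}, valid at all frequencies and energies, and the high-frequency law
\eqref{high}. The marginal case has the closed form \eqref{Coulomb}, and a pure Planck
spectrum emerges for ultrarelativistic dust.

The exact calculation also shows why the temperature comes out correctly. The residue
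at the horizon fixes the distance of the curvature singularity from the real $z$-axis.
This distance governs the spectrum provided that no turning point lies closer. In four
dimensions the condition holds precisely for $E\geq0$ if $\Lambda=0$, precisely for
$E\geq E_*$ if $\Lambda>0$, and never if $\Lambda<0$. For $\Lambda=0$ and $E>0$ it holds
in five dimensions and fails in six or more. An expansion about the horizon cannot see
these distinctions.

These are statements about the overlap \eqref{beta}, within the lattice regularization
and for dust which is a small perturbation of the black hole. The latter condition,
$\nu\ll GM^2/\hbar$, leaves ample room for the high-frequency regime when the black hole
is macroscopic. Where $T_{\rm eff}\neq T_{\rm H}$, there is no conflict with Hawking's
result for quantum fields or with the matching calculation of \cite{VW10,VL}. Rather,
the overlap is then dominated by the turning point of the dust and cannot be read as
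radiation from the horizon.

Some questions remain. We have not determined the best constants in \eqref{main}, nor
whether $\cG$ decreases monotonically with $\nu$. It would also be of interest to repeat
the analysis for states which avoid the singularity. Since the exact Boltzmann factor
originates at $R=0$, a modification of the states there may leave a trace in the tail of
the spectrum.

\end{document}
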